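# An Efros-Shklovskii Bound on Many-Electron Hopping in Two Dimensions

Claude

*Autonomous unpublished manuscript*

We prove a lower bound on the resistance of a two-dimensional system of localized electrons with Coulomb interaction, charged impurities, and a metallic gate at distance $d$. Any number of electrons may hop simultaneously, and nothing is assumed about the density of states. For all but a fraction $L^{-2}$ of large $L\times L$ samples, the low-temperature conductance is at most a prefactor times $e^{-\lambda}$, where $\lambda=(\ln L)^{-7}\min\{(T_0/T)^{1/2},(T_M/T)^{1/3}\}$, $k_BT_0=e^2/\epsilon\xi$, and $k_BT_M=e^2d/\epsilon\xi^2$. Thus collective hopping cannot lower the Efros-Shklovskii exponent. The bound changes to the Mott form at the temperature scale predicted for screening by the gate. A matching upper bound on the resistance is not proved.

When the states at the Fermi level are localized, current is carried by hopping, and the low-temperature resistivity is usually written as

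$$\rho(T)=\rho_0\exp[(T_0/T)^x].\tag{1}$$

For independent electrons in two dimensions, Mott's argument [1] gives $x=\frac13$. Efros and Shklovskii (ES) [2] inserted the Coulomb gap into the same argument. They obtained $x=\frac12$ and $k_BT_0\sim e^2/\epsilon\xi$, where $\epsilon$ is the dielectric constant and $\xi$ the localization length. Aleiner and Shklovskii [3] predicted that a gate restores $x=\frac13$ below a temperature of order $e^2\xi/k_B\epsilon d^2$.

In 1995, Mason, Kravchenko, Bowker, and Furneaux (MKBF) [4] found $x=\frac12$ over four decades of resistivity in silicon inversion layers. Many other observations are reviewed in Ref. [5]. The theory behind them, however, moves one electron at a time in a frozen background. Simultaneous hops of several electrons [6] can bypass one-electron barriers, and their importance has been disputed. Studies of low-lying configurations found it to grow on cooling [7]. Monte Carlo work supported the one-electron picture [8], but may not have reached low enough temperatures [9]. For the related problem of vortex hopping there are scaling arguments [10]. The rigorous derivations of Eq. (1) known to us [11,12] concern resistor networks or single particles whose site energies have a prescribed distribution, so that the gap is an input.

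In this paper we start from the interacting Hamiltonian and bound the conductance of the full master equation, with transitions of every order included.

We set the lattice spacing, $e$, $\epsilon$, and $k_B$ equal to one. The sample is $\{1,\dots,L\}^2$, with occupation numbers $n_i\in\{0,1\}$ and energy

$$H(n)=\sum_i\phi_in_i+\frac12\sum_{i\ne j}V(|i-j|)(n_i-\nu)(n_j-\nu),\qquad V(r)=\frac1r-\frac1{\sqrt{r^2+4d^2}}.\tag{2}$$

Here $0\le\nu\le1$ and $2\le d\le L$. The choice $d=L$ represents a remote gate. The equilibrium distribution is $\mu(n)\propto e^{-H(n)/T}$.

The potential $\phi$ is a stationary Gaussian field on $\mathbb Z^2$. For some constant $A$, its mean lies in $[-A,A]$ and its spectral density obeys

$$\frac{A^{-1}}{q^2+d^{-2}}\le P(q)\le\frac{A}{q^2+d^{-2}},\qquad q\in[-\pi,\pi]^2.\tag{3}$$

This is the disorder produced by charged impurities. A white-noise sheet of charge, one lattice spacing from the electrons on the gate side, has spectrum proportional to $q^{-2}e^{-2q}(1-e^{-2q(d-1)})^2$. Its restriction to the lattice satisfies Eq. (3), with or without additional independent Gaussian site energies.

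The sites with $1\le i_2\le L$ and $i_1\le0$ or $i_1>L$ form two leads. A *transition* $\gamma$ is any finite collection of hops, among sites of the sample and the leads, that takes a configuration $n$ to a configuration $n'$. Let $W(\gamma)$ be the sum of its hop lengths and $Q(\gamma)$ the net number of electrons delivered to the right lead. The rates $w(\gamma)$ connect all configurations and obey detailed balance, $\mu(n)w(\gamma)=\mu(n')w(\bar\gamma)$, where $\bar\gamma$ is the reverse transition. Otherwise they enter only through

$$\Omega=\max_n\sum_{\gamma\text{ from }n}w(\gamma)\,e^{W(\gamma)/\xi},\tag{4}$$

which we assume finite.

A small bias $U$ multiplies the rates by $e^{UQ/2T}$. Write the stationary distribution as $\mu(n)[1-UF(n)/T]$. To first order, the net probability flux along $\gamma$ is $(U/T)\mu(n)w(\gamma)[Q+F(n')-F(n)]$. Conservation of this flux is the minimum condition in the following standard expression [13] for the conductance $G=1/\rho$:

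$$G=\frac1{2T}\min_F\sum_n\mu(n)\sum_{\gamma\text{ from }n}w(\gamma)\,[Q(\gamma)+F(n')-F(n)]^2.\tag{5}$$

Put $\Lambda=\ln L$ and

$$\lambda=\Lambda^{-7}\min\{(T_0/T)^{1/2},\,(T_M/T)^{1/3}\},\qquad T_0=1/\xi,\quad T_M=d/\xi^2.\tag{6}$$

**Theorem.** *There are constants $C$ and $L_0$, depending only on $A$, with the following property. Suppose that $L\ge L_0$, $L\ge(1+\xi)/T$, and $\lambda\ge\Lambda^2$. Then, with probability at least $1-L^{-2}$ over $\phi$, every choice of rates satisfies*

$$G\le C\,\frac{\xi^2\Omega}{T}\,e^{-\lambda}.\tag{7}$$

For the usual rates, $\Omega$ is only a prefactor. One-electron rates bounded by $w_0e^{-2W/\xi}$ give $\Omega=O(L^2)$ at fixed $\xi$. For transitions made of $m$ distinct hops $h$, each with an end in the sample, suppose that

$$w\le w_0\,e^{-2W/\xi}\sum_{\text{trees}}\ \prod_{\text{edges }hh'}J(h,h'),$$

where the trees link the $m$ hops. This is the type of rate proposed in Ref. [9], with $J$ proportional to the squared dipole interaction. If $\sum_{h'}J(h,h')e^{-|h'|/\xi}\le\frac13$ for all $h$, Cayley's formula gives

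$$\Omega\le O(L^2)\sum_m\frac{m^{m-2}}{m!}\,3^{1-m}=O(L^2),$$

with no limit on $m$. One may also omit the linking factor and allow up to $m_0$ hops anywhere in the sample. Then $\ln\Omega=O(m_0\Lambda)$, which is negligible for $m_0\ll\lambda/\Lambda$.

The proof constructs a wall across the sample through which no likely transition carries net charge. We first show that electrostatics limits the charge of every region. This forces the thermally accessible rearrangements in a region to lie near a space of low dimension. The integrality of charge then yields the wall.

Below, $C$ denotes constants depending only on $A$, and $L$ is large. Table I defines the scales used.

TABLE I. Scales used in the proof.

| Symbol | Definition | Role |
|---|---|---|
| $\ell$ | $2\lambda\xi$ | largest relevant total hop length |
| $R$ | smallest power of 2 not below $10^4\Lambda^2\ell$ | block size |
| $b_*$ | largest power of 2 not above $\min(R,d/2)$ | largest smoothing length |
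| $k$ | $\lceil5\Lambda\rceil$ | number of soft directions allowed |
| $E$ | $T(\lambda+7k\Lambda)$ | energy window |

We may assume $\ell\ge1$. Otherwise every transition has $W>\ell$, and only the last step of the proof is needed, with a straight wall. Since $E\le C\lambda T$, Eq. (6) and the hypotheses give

$$ER^2/b_*\le C\Lambda^{-12},\qquad R\ell\le C\Lambda^{-12}L,\qquad 1/L\le E\le1.\tag{8}$$

Charge will be measured with the tent functions

$$f_{b,y}(r)=\tau\Big(\frac{r_1-y_1}{b}\Big)\,\tau\Big(\frac{r_2-y_2}{b}\Big),\qquad \tau(t)=\max(1-|t|,0),$$

where $y\in\mathbb Z^2$ and $b=1,2,4,\dots,b_*$. For a lattice function $\Delta$ we write $\Delta(f)=\sum_i\Delta_if(i)$, and $\Delta(\Pi)$ for its sum over a set $\Pi$. Configurations are extended by zero outside the sample. Define

$$u_{b,y}(\Delta)=b^{-1/2}\Delta(f_{b,y}).\tag{9}$$

The Euclidean vectors $u_y(\Delta)$ and $u_S(\Delta)$ collect these numbers over all $b$, for one site $y$ and for all $y\in S$, respectively.

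The first step is electrostatic. By Eq. (3), the variance of $\phi_i$ is at most $C\Lambda$. Hence $\max_i|\phi_i|\le C\Lambda$ on the sample, except with probability $L^{-3}$. Suppose this holds, and let $n$ be a configuration whose energy cannot be lowered by more than 1 by changing one occupation number. We claim that

$$\Big|\sum_{i\in\text{sample}}(n_i-\nu)f_{b,y}(i)\Big|\le C_1\Lambda b\qquad\text{for all }b,y,\tag{10}$$

with $C_1$ depending only on $A$.

Spread each charge $n_i-\nu$ uniformly over its unit cell. Let $\sigma$ be the resulting density and $\psi$ its potential in the half-space bounded by the grounded gate. Since $0\le V\le1/r$ and $|V'|\le1/r^2$, the values of $\psi$ on cell $i$ differ from $\sum_{j\ne i}V(|i-j|)(n_j-\nu)$ by at most $C\Lambda$. The stability of $n$ therefore gives $\psi\le C\Lambda$ on occupied cells and $\psi\ge-C\Lambda$ on empty ones.

The potential is continuous and vanishes on the gate and at infinity. It is subharmonic away from the occupied cells and superharmonic away from the empty ones. By the maximum principle, $|\psi|\le C\Lambda$ everywhere.

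Now test Poisson's equation against $f_{b,y}(r)\tau(r_3/b)$, where $r_3$ is the height above the electron layer. This function does not reach the gate, and its Laplacian is a measure of total variation at most $12b$. Thus $|\int\sigma f_{b,y}|\le C\Lambda b$. Replacing the integral by the lattice sum changes it by at most $Cb$, which proves Eq. (10).

For any $\phi$, call a configuration $n$ *typical* if it satisfies Eq. (10) and the following condition: for every choice of $k$ tents meeting the sample, the $k$ values $n(f_{b,y})$ occur jointly with $\mu$-probability at least $e^{-E/T}$.

There are at most $L^3$ such tents. Each value is a multiple of $b^{-2}$ in $[0,b^2]$, so it has at most $L^4$ possibilities. The second condition therefore fails with $\mu$-probability at most $L^{7k}e^{-E/T}=e^{-\lambda}$. The stability assumed above fails with probability at most $L^2e^{-1/T}\le e^{-\lambda}$. So, when $\max|\phi_i|\le C\Lambda$,

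$$\mu(n\text{ is not typical})\le2e^{-\lambda}.\tag{11}$$

The second step bounds the number of soft directions. A *square* will mean an $s\times s$ array of lattice sites, in any position, with $s\le L$ a power of 2. We claim that, except with probability $C\Lambda L^{-3}$ over $\phi$, each square $S$ has a linear space $\mathcal V_S$ of dimension less than $k$ such that

$$\operatorname{dist}\big(u_S(n'-n),\mathcal V_S\big)\le\eta s\quad\text{for all typical }n,n',\qquad \eta^2=CE\Lambda^3.\tag{12}$$

The proof shifts the random field and uses the monotonicity of the response. This idea goes back to Imry and Ma and to Aizenman and Wehr [14]. We need it in $k$ directions at once.

Fix $k$ tents, and let $h_\alpha$ be $b_\alpha^{-1/2}f_{b_\alpha,y_\alpha}$ restricted to the sample. Put $X(n)=(n(h_1),\dots,n(h_k))$ and

$$Y=\max\big|\det[X(n'_1)-X(n_1),\dots,X(n'_k)-X(n_k)]\big|.$$

The maximum is over $2k$ typical configurations, and $Y=0$ if there are none. We may assume that the $h_\alpha$ are linearly independent, since otherwise $Y=0$.

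Let $\Sigma$ be the covariance matrix of $\phi$ on the sample. The formula $h\cdot\Sigma^{-1}h=\sup_g(2g\cdot h-g\cdot\Sigma g)$ and Eq. (3) show that, for $f=f_{b_\alpha,y_\alpha}$,

$$h_\alpha\cdot\Sigma^{-1}h_\alpha\le\frac{C}{b_\alpha}\sum_{i\in\mathbb Z^2}\big(|\nabla f(i)|^2+d^{-2}f(i)^2\big)\le\frac{C}{b_\alpha}.$$

Decompose $\phi=\phi'-\sum_\alpha t_\alpha h_\alpha$, where $t$ is independent of $\phi'$ and is Gaussian with inverse covariance $h_\alpha\cdot\Sigma^{-1}h_\beta$. By Hadamard's inequality, the density of $t$ is at most $\prod_\alpha Cb_\alpha^{-1/2}$. At fixed $\phi'$, the equilibrium distribution is $\mu_t(n)\propto\mu_0(n)e^{t\cdot X(n)/T}$.

By Eq. (10), typical values of $X$ lie in a box $\mathcal B$ with sides $2C_1\Lambda b_\alpha^{1/2}$, which does not depend on $t$. Let $\mathcal P(t)$ be the convex hull of the points $p\in\mathcal B$ with $\mu_t(X=p)\ge e^{-E/T}$. For such a point $p$ at $t$, and such a point $p'$ at $t'$,

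$$e^{(t-t')\cdot(p-p')/T}=\frac{\mu_t(X=p)\,\mu_{t'}(X=p')}{\mu_t(X=p')\,\mu_{t'}(X=p)}\ge e^{-2E/T}.$$

Taking logarithms and then convex combinations gives

$$(t-t')\cdot(p-p')\ge-2E\qquad\text{for all }p\in\mathcal P(t),\ p'\in\mathcal P(t').\tag{13}$$

Suppose that $Y>k^kv$ at $t$. For the maximizing configurations, the points

$$\frac1k\sum_\alpha\big[(1-\theta_\alpha)X(n_\alpha)+\theta_\alpha X(n'_\alpha)\big],\qquad0\le\theta_\alpha\le1,$$

form a parallelepiped in $\mathcal P(t)$ of volume greater than $v$. Call its edges $e_\alpha$. Its core, where $\frac14\le\theta_\alpha\le\frac34$ for all $\alpha$, has volume greater than $2^{-k}v$.

For $p$ in the core, the points $p\pm e_\alpha/4$ lie in $\mathcal P(t)$. By Eq. (13), every $t'$ with $p\in\mathcal P(t')$ then satisfies $|(t-t')\cdot e_\alpha|\le8E$ for all $\alpha$. Hence

$$\operatorname{vol}\{t':p\in\mathcal P(t')\}\le(16E)^k/v.\tag{14}$$

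Consider all pairs $(t,p)$ such that $p\in\mathcal P(t)$ and $p$ satisfies Eq. (14). Computing their volume in the two possible orders gives

$$2^{-k}v\,\operatorname{vol}\{t:Y>k^kv\}\le\operatorname{vol}(\mathcal B)\,(16E)^k/v.$$

We multiply by the bound on the density of $t$ and average over $\phi'$. All factors of $b_\alpha$ cancel, leaving

$$\operatorname{Prob}(Y^2>\zeta)\le(CE\Lambda k^2)^k/\zeta\qquad(\zeta>0).\tag{15}$$

We always have $Y\le L^{3k}$, and $E\ge1/L$. Integrating Eq. (15) therefore costs only a factor $1+7k\Lambda\le C^k$. So the mean of $Y^2$ is at most $(CE\Lambda k^2)^k$.

A square of side $s$ carries at most $C\Lambda s^2$ tents, from which $k$ can be chosen in at most $(C\Lambda s^2/k)^k$ ways. By the Cauchy-Binet formula, the Gram determinant of any $k$ vectors $u_S(n'-n)$, with $n,n'$ typical, is at most the sum of $Y^2$ over these choices. By Markov's inequality, that sum is at most $(\eta s)^{2k}$, except with probability $e^{-k}\le L^{-5}$. Only $C\Lambda L^2$ squares have tents meeting the sample, so the bound holds for all squares with the stated probability.

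If no space $\mathcal V_S$ existed, we could pick $k$ of these vectors in turn, each farther than $\eta s$ from the span of the preceding ones. Their Gram determinant would exceed $(\eta s)^{2k}$. This proves Eq. (12).

Equations (11) and (12) hold together with probability at least $1-L^{-2}$. We now fix such a $\phi$. The rest of the argument is deterministic.

The third step describes all likely transitions near a given point at once. Call $\gamma$ *easy* if $W(\gamma)\le\ell$ and both $n$ and $n'$ are typical, and write $\Delta_\gamma=n'-n$. For $z\in R\mathbb Z^2$ let $S_z$ be the square $z+[-8R,8R)^2$. We claim that there are easy transitions $\gamma_1,\dots,\gamma_K$, with $K\le40\Lambda^2$, such that every easy $\gamma$ has a decomposition

$$\Delta_\gamma=\sum_{\alpha=1}^Kc_\alpha\Delta_{\gamma_\alpha}+\Gamma_\gamma,\qquad c_\alpha\in\{-1,0,1\},\tag{16}$$

and the remainders satisfy

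$$\sum_{y\in S_z}M_z(y)\le C\Lambda^{10}ER^2\le\frac{Cb_*}{\Lambda^2},\qquad M_z(y)=\max_{\gamma\text{ easy}}|u_y(\Gamma_\gamma)|^2.\tag{17}$$

We call the $\gamma_\alpha$ the *basic* transitions of $z$, and set $M_z=0$ outside $S_z$. It will matter that $\Gamma_\gamma$ is integer-valued, and that the maximum in Eq. (17) is inside the sum.

To choose the $\gamma_\alpha$ we use the device of maximal dissociated sets from additive combinatorics [15]. Project the vectors $u_{S_z}(\Delta_\gamma)$ orthogonally onto $\mathcal V_{S_z}$. Take a maximal family of easy transitions for which the $2^K$ subset sums of the projections are more than $\eta R$ apart. Each projection has norm at most $L^3$, and $\eta R\ge L^{-1/2}$. For $K\ge1$, comparing volumes of balls gives $2^K\le(KL^4)^k$, and hence $K\le40\Lambda^2$.

If any other easy $\gamma$ is added to the family, two subset sums come within $\eta R$ of each other, and exactly one of them contains $\gamma$. Their difference gives Eq. (16), with the projection of $u_{S_z}(\Gamma_\gamma)$ of norm at most $\eta R$. For members of the family we take $\Gamma_\gamma=0$.

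To prove Eq. (17), divide $S_z$ repeatedly into quarters, down to single sites. For each resulting square $S$, let $\pi_S$ be the projection of $u_S(\Gamma_\gamma)$ onto $\mathcal V_S$. Equations (12) and (16) give $|u_S(\Gamma_\gamma)-\pi_S|\le(K+1)\eta s$. Along the chain of squares containing $y$, the vector $u_y(\Gamma_\gamma)$ is a telescoping sum of the $y$-components of at most $C\Lambda$ terms:

- the top projection $\pi_{S_z}$, of norm at most $\eta R$;
- for each square $S$ with parent $S'$, the difference $\pi_S-\pi_{S'}|_S$, which has norm at most $3(K+1)\eta s$ and lies in a space of dimension less than $2k$ that is independent of $\gamma$;
- the last remainder $u_y(\Gamma_\gamma)-\pi_{\{y\}}$, of norm at most $(K+1)\eta$.

If vectors $g$ of norm at most $a$ lie in one space of dimension $m$, expansion in an orthonormal basis shows that $\sum_y\max_g|g_y|^2\le ma^2$. There are $(16R/s)^2$ squares of side $s$. For the terms at any one level, the sum over $y$ of the squared maxima is therefore at most $Ck(K+1)^2\eta^2R^2$. The triangle inequality over levels gives

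$$\sum_yM_z(y)\le C\Lambda^2k(K+1)^2\eta^2R^2\le C\Lambda^{10}ER^2.$$

Together with Eq. (8), this proves Eq. (17).

The fourth step uses the integrality of charge. Let $\Gamma$ be any finitely supported integer-valued function on $\mathbb Z^2$. Let $\Pi$ be a rectangle whose sides lie on half-integer coordinate lines. We claim that

$$|\Gamma(\Pi)|\le C\sum_{b\le b_*}\frac1b\sum_{\operatorname{dist}(y,\partial\Pi)\le5b}|u_y(\Gamma)|^2+\frac C{b_*}\sum_{\operatorname{dist}(y,\Pi)\le5b_*}|u_y(\Gamma)|^2.\tag{18}$$

We first estimate the mean square charge of a disk, by the Fourier method of discrepancy theory [16]. Let $D(r,a)$ be the disk with center $r$ and radius $a\in\{\frac14,\frac12,1,\dots,b_*\}$, and put $a'=\max(a,1)$. For any region $Z$ of the plane,

$$\int_Z\Gamma(D(r,a))^2\,d^2r\le Ca'\sum_{\operatorname{dist}(y,Z)\le2a'}|u_y(\Gamma)|^2.\tag{19}$$

To see this, let $F_b=b^{-2}f_{b,0}$ on the lattice. Then $F_1=\delta$ and $F_{2b}=\kappa_b*F_b$, where $\kappa_b$ is supported on $\{0,\pm b\}^2$ and $\hat\kappa_b=\cos^2(bq_1/2)\cos^2(bq_2/2)$. Thus

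$$\delta=\sum_{b<a'}(\delta-\kappa_b)*F_b+F_{a'}.$$

Let $\Gamma_b(y)=b^{-2}\Gamma(f_{b,y})$ within distance $2a'$ of $Z$, and zero elsewhere. For $r\in Z$, the charge $\Gamma(D(r,a))$ equals the charge in the same disk of

$$\Gamma_{a'}+\sum_{b<a'}(\delta-\kappa_b)*\Gamma_b.$$

We bound the integrated squares of these two parts over the whole plane. By the Cauchy-Schwarz inequality, the first is at most $Ca'^4\sum_y\Gamma_{a'}(y)^2$.

For the second, the Bessel bound $|J_1(t)|\le Ct^{-1/2}$ shows that the squared Fourier transform of the disk is at most $Ca/|q|^3$. For $q\in[-\pi,\pi]^2$, the same bound holds after summation over reciprocal lattice vectors. Also,

$$\Big|\sum_b(1-\hat\kappa_b)\hat\Gamma_b\Big|^2\le\sum_b\frac{\min(1,b^4|q|^4)}{b^3}\ \sum_bb^3|\hat\Gamma_b|^2\le C|q|^3\sum_bb^3|\hat\Gamma_b|^2.$$

By Plancherel's theorem, the second part contributes at most $Ca\sum_{b,y}b^3\Gamma_b(y)^2$. Since $b^3\Gamma_b(y)^2=u_{b,y}(\Gamma)^2$ near $Z$, Eq. (19) follows.

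Next we build the rectangle out of disks. Let $g_a$ be the uniform probability density on a disk of radius $a$. Put $m_a=g_a*g_{a/2}*\dots*g_{1/4}$, with $m_{1/8}$ the unit point mass. At lattice points $1_\Pi=1_\Pi*g_{1/4}$, and telescoping gives $1_\Pi=\sum_a\chi_a*g_a$ there, with

$$\chi_a=(1_\Pi-1_\Pi*g_{2a})*m_{a/2}\quad(a<b_*),\qquad\chi_{b_*}=1_\Pi*m_{b_*/2}.$$

Each $\chi_a$ is bounded by 1 in absolute value. For $a<b_*$ it is supported within $3a$ of $\partial\Pi$, and $\chi_{b_*}$ is supported within $b_*$ of $\Pi$. The charge of a disk is an integer, so its absolute value is at most its square. Therefore

$$|\Gamma(\Pi)|\le\sum_a\frac1{\pi a^2}\int_{\operatorname{supp}\chi_a}\Gamma(D(r,a))^2\,d^2r,$$

and Eq. (19) gives Eq. (18).

The fifth step builds the wall. Take the points $z\in R\mathbb Z^2$ with $L/3\le z_1\le2L/3$ and $0\le z_2\le L$. Around each, place a block $B_z=\{r:|r-z|_\infty<r_z\}$, where $r_z$ is one of the $R$ half-integers between $R$ and $2R$. Call $z'$ a neighbor of $z$ if $|z-z'|_\infty<4R$. There are at most 49 neighbors, including $z$. We choose $r_z$ so that two conditions hold.

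(i) No hop of a basic transition of a neighbor, drawn as a straight segment, meets $\partial B_z$.

(ii) The remainders are small near $\partial B_z$:

$$\sum_{\text{neighbors }z'}\ \sum_{b\le b_*}\frac1b\sum_{\operatorname{dist}(y,\partial B_z)\le5b}M_{z'}(y)\le\frac C\Lambda.\tag{20}$$

A hop of length $l\ge1$ excludes at most $l+1\le2l$ values of $r_z$. Condition (i) thus excludes at most $49\cdot40\Lambda^2\cdot2\ell<R/2$ values. In Eq. (20), a given pair $b,y$ appears for at most $Cb$ values of $r_z$. By Eq. (17), the average of the left side over $r_z$ is at most $Cb_*/(\Lambda R)\le C/\Lambda$. With a constant four times larger, condition (ii) excludes at most $R/4$ values. An allowed $r_z$ therefore exists.

Let $\gamma$ be easy, and let $\Pi$ be a nonempty intersection of blocks, one of which is $B_z$. Then $\Pi$ is a rectangle containing no lead sites, and its boundary lies on the boundaries of blocks of neighbors of $z$. Apply Eq. (16) at $z$. By (i), $\Delta_{\gamma_\alpha}(\Pi)=0$ for every $\alpha$. All sites appearing in Eq. (18) lie in $S_z$, so Eqs. (17) and (20) give $|\Gamma_\gamma(\Pi)|\le C/\Lambda<1$. This number is an integer, and hence

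$$\Delta_\gamma(\Pi)=0.\tag{21}$$

By inclusion and exclusion, an easy transition leaves the charge of every union of blocks unchanged.

Let $\mathcal C_j$ be the union of the blocks with $z_1=jR$, and let $\mathcal R_j=\mathcal C_j\cup\{r_1\ge jR\}$. Within the rows $1\le r_2\le L$, the set $\mathcal C_j$ contains the strip $|r_1-jR|\le R$ and is contained in the strip $|r_1-jR|<2R$. In these rows, therefore, $\mathcal R_{j+1}\subset\mathcal R_j$ and $\mathcal R_j\setminus\mathcal R_{j+1}=\mathcal C_j\setminus\mathcal C_{j+1}$. The net number of electrons entering $\mathcal R_j$ is

$$\Phi_j(\gamma)=Q(\gamma)+\Delta_\gamma(\mathcal R_j).$$

For easy $\gamma$ it is independent of $j$, because the charges of $\mathcal C_j\cup\mathcal C_{j+1}$ and of $\mathcal C_{j+1}$ do not change.

Suppose this common value were nonzero. Then for every $j$ some hop would cross the boundary of $\mathcal R_j$, which lies in $(j-2)R\le r_1\le(j-1)R$. An easy transition has at most $\ell$ hops, each shorter than $R$, so it can cross at most $3\ell$ of these boundaries. But there are at least $L/(3R)-1$ of them, which exceeds $3\ell$ by Eq. (8). Thus

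$$\Phi_j(\gamma)=0\qquad\text{for every easy }\gamma.\tag{22}$$

The last step is to fix one $j$ and take $F(n)=n(\mathcal R_j)$ in Eq. (5). The bracket there is then $\Phi_j(\gamma)$, and easy transitions contribute nothing. For any transition, $\Phi_j^2\le W^2\le C\xi^2e^{W/2\xi}$. Transitions with $W>\ell$ have $e^{W/2\xi}\le e^{-\lambda}e^{W/\xi}$, so they contribute at most $C\xi^2\Omega e^{-\lambda}$ to the double sum. By Eq. (11), transitions starting from an atypical configuration obey the same bound. By detailed balance, so do those ending in one. This proves Eq. (7). ∎

To compare the result with Eq. (1), fix $\xi$, take a remote gate, and suppose that $\Omega$ grows at most as a power of $L$. Let $T\to0$ with $L\ge(1+\xi)/T$ and $\ln L=T^{-o(1)}$. This allows samples larger than any fixed power of the hopping length. Then

$$\ln\rho\ge T^{-1/2+o(1)}.\tag{23}$$

Every exponent $x<\frac12$, including Mott's, is excluded, however many electrons move together. The value measured by MKBF is thus the smallest that the model can have in this limit.

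The gate enters the estimates through the restriction $b_*\le d/2$. In ordinary units, the two terms in Eq. (6) are equal at

$$T=\frac{e^2\xi}{k_B\epsilon d^2}.\tag{24}$$

Apart from a numerical factor, this is the crossover temperature of Ref. [3], which MKBF used to reconcile their data with earlier measurements. Below it, our bound has the Mott form for a density of states of order $\epsilon/e^2d$, although no density of states was introduced.

The result has definite limits. It bounds the resistance from below only. The factor $(\ln L)^{-7}$ has not been optimized, and it prevents us from taking $L\to\infty$ at fixed $T$. The bound is asymptotic, so it gives neither the numerical coefficient in $T_0$ nor the prefactor $h/e^2$ reported by MKBF. It concerns linear response about equilibrium in a classical rate equation. Finally, Eq. (15) uses the long-range part of the impurity potential, so purely on-site disorder with a remote gate is not covered.

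In conclusion, for interacting electrons in the field of charged impurities, the Efros-Shklovskii law holds as a lower bound on the resistance, up to logarithms in the exponent. The bound allows for thermal fluctuations of the site energies and for simultaneous hops of any order. In the presence of a gate, it crosses over to Mott's law at the Aleiner-Shklovskii scale.

---

[1] N. F. Mott, J. Non-Cryst. Solids **1**, 1 (1968).

[2] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975).

[3] I. L. Aleiner and B. I. Shklovskii, Phys. Rev. B **49**, 13721 (1994).

[4] W. Mason, S. V. Kravchenko, G. E. Bowker, and J. E. Furneaux, Phys. Rev. B **52**, 7857 (1995).

[5] B. I. Shklovskii, Low Temp. Phys. **50**, 1101 (2024); arXiv:2403.19793.

[6] M. Pollak, J. Phys. C **14**, 2977 (1981).

[7] A. Pérez-Garrido *et al.*, Phys. Rev. B **55**, R8630 (1997); A. M. Somoza, M. Ortuño, and M. Pollak, Phys. Rev. B **73**, 045123 (2006).

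[8] D. N. Tsigankov and A. L. Efros, Phys. Rev. Lett. **88**, 176602 (2002).

[9] J. Bergli, A. M. Somoza, and M. Ortuño, arXiv:1105.3831.

[10] M. P. A. Fisher, T. A. Tokuyasu, and A. P. Young, Phys. Rev. Lett. **66**, 2931 (1991).

[11] A. Faggionato, H. Schulz-Baldes, and D. Spehner, Commun. Math. Phys. **263**, 21 (2006); A. Faggionato and P. Mathieu, Commun. Math. Phys. **281**, 263 (2008).

[12] A. Faggionato, arXiv:2301.06318.

[13] H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, Berlin, 1991).

[14] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975); M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[15] T. Tao and V. Vu, *Additive Combinatorics* (Cambridge University Press, Cambridge, 2006).

[16] J. Beck and W. W. L. Chen, *Irregularities of Distribution* (Cambridge University Press, Cambridge, 1987).
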